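\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\def\cN{\mathcal{N}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\cM{\mathcal{M}}
\def\cK{\mathcal{K}}
\def\E{\mathbb{E}}
\def\bd{\mathbf{d}}
\def\pmod #1{\ ({\rm mod}\ #1)}

\begin{document}

\title{On the number of odd integers not of the form $p+2^a+2^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every sufficiently large $x$, at least
$$
x\cdot\exp\bigg(-\frac{4\log x}{\log\log x}\bigg)
$$
odd integers in $[1,x]$ cannot be written as a prime power plus two
powers of $2$. This sharpens the estimates of Pan and of Ding, Sun and
Zhao.
\end{abstract}
\maketitle

\section{Introduction}

The question of which odd numbers are a prime plus a power of $2$ goes
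back to Euler and de Polignac. The odd numbers that have such a
representation and those that have none both form sets of positive lower
density, by theorems of Romanoff \cite{Romanoff} and van der Corput
\cite{Corput} respectively. Erd\H os \cite{Erdos} introduced covering
systems in order to place a whole arithmetic progression in the second
set.

Much less is known for two powers of $2$. With $p$ running over the
primes and $\alpha\geqslant1$, $a,b\geqslant0$ over the integers, put
\begin{align*}
\cN&=\{n\geqslant1:\ 2\nmid n,\ n\neq p+2^a+2^b\text{ for all }p,a,b\},\\
\cN_*&=\{n\geqslant1:\ 2\nmid n,\ n\neq p^\alpha+2^a+2^b
\text{ for all }p,\alpha,a,b\}.
\end{align*}
Crocker \cite{Crocker} produced infinitely many odd integers that are not
a prime plus two positive powers of $2$. His starting point was that the
Fermat number $2^{2^s}+1$ divides $2^a+2^b$ whenever $b-a$ is an odd
multiple of $2^s$. Erd\H os asked whether $|\cN\cap[1,x]|\gg x$ (see
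\cite[A19]{Guy}), and lower bounds under hypotheses on the Fermat numbers
appear in \cite{GS} and \cite{CFT}. Building on an idea of Tao
\cite{Tao}, Pan \cite{Pan} obtained the unconditional estimate
$$
|\cN_*\cap[1,x]|\gg x\cdot\exp\bigg(-C\log x\cdot
\frac{\log\log\log\log x}{\log\log\log x}\bigg).
$$
The best bound so far is due to Ding, Sun and Zhao \cite{DSZ}: for every
$\epsilon>0$,
\begin{equation}\label{dsz}
|\cN\cap[1,x]|\gg_\epsilon x\cdot\exp\bigg(-(4+\epsilon)\log x\cdot
\frac{\log\log\log x}{\log\log x}\bigg).
\end{equation}

Both proofs use Fermat numbers to eliminate all but about $K$ values of
$b-a$, at the price of a factor $x^{1/K}$. Further congruences then thin
out the remaining pairs $(a,b)$ until only a small multiple of $\log x$
are left, and a union bound finishes the argument. The thinning has to
save a factor of order $K$, and in \cite{DSZ} this requires
$K\log K\ll\log\log x$.

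A way past the union bound is provided by the sieve weights introduced by
OpenAI \cite{OpenAI} in work on long gaps between primes. Radomskii
\cite{Rad1,Rad2} adapted these weights to widely spaced shifts, and
applied them to gaps between the integers $p+2^a$ and to additive
complements of the primes. Combining a counting form of this method with
the congruences of \cite{Pan} and \cite{DSZ}, we remove the triple
logarithm from \eqref{dsz}.

\begin{Thm}\label{t1}
For all sufficiently large $x$,
$$
|\cN_*\cap[1,x]|\geqslant x\cdot\exp\bigg(-\frac{4\log x}{\log\log x}\bigg).
$$
\end{Thm}

Since $\cN_*\subseteq\cN$, the same bound holds for $\cN$. The question
of Erd\H os is not settled here; the remark at the end of the paper
identifies where the loss occurs. Throughout, implied constants are
absolute, $\varphi$ is Euler's function and $\tau$ is the divisor
function.

\section{Proof of Theorem \ref{t1}}

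We need three lemmas. The first is Brun's pure sieve, in a form that is
uniform in the number of excluded classes.

\begin{Lem}\label{l1}
Let $w\geqslant2$, and for each prime $p\leqslant w$ let $\Omega_p$ be a
set of at most $\rho$ residue classes modulo $p$. Let $q\geqslant1$ have
no prime factor $\leqslant w$. Then for any real $t\geqslant1$ and any
integers $r$ and $u\geqslant1$, the number of $1\leqslant n\leqslant t$
with $n\equiv r\pmod q$ and $n\bmod p\notin\Omega_p$ for all
$p\leqslant w$ is
$$
\frac tq\prod_{p\leqslant w}\bigg(1-\frac{|\Omega_p|}p\bigg)
+O\bigg(\frac t{q\,u!}\bigg(\sum_{p\leqslant w}\frac\rho p\bigg)^u
+w^{2u}\bigg).
$$
\end{Lem}

\begin{proof}
Let $\nu(n)$ count the primes $p\leqslant w$ with $n\bmod p\in\Omega_p$.
The indicator of $\nu(n)=0$ differs from
$\sum_{j<u}(-1)^j\binom{\nu(n)}j$ by at most $\binom{\nu(n)}u$. The
product of $\binom{\nu(n)}j$ with the indicator of $n\equiv r\pmod q$ is
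a sum of at most $w^{2j}$ indicators of residue classes, and its mean
value is at most $(\sum_{p\leqslant w}\rho/p)^j/(q\,j!)$. The lemma
follows on applying the approximation both to the sum over $n\leqslant t$
and to the mean over a full period.
\end{proof}

The second lemma is a consequence of a theorem of Stewart, and was used
in the same form in \cite{DSZ}. Let $\Phi_d$ be the $d$-th cyclotomic
polynomial, and let $q_d$ be the largest prime factor of $\Phi_d(2)$.

\begin{Lem}\label{l2}
For all sufficiently large $d$, the order of $2$ modulo $q_d$ is $d$.
Moreover $\sum_{d\geqslant2}1/q_d<\infty$.
\end{Lem}

\begin{proof}
By \cite[Theorem 1.1]{Stewart}, for all sufficiently large $d$ we have
$$
q_d>d\exp\bigg(\frac{\log d}{104\log\log d}\bigg).
$$
This gives the convergence. It also gives $q_d\nmid d$, and $2$ has order
$d$ modulo any prime that divides $\Phi_d(2)$ but not $d$.
\end{proof}

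The third lemma is the main step. The coefficients $\lambda_d$, the
truncated sums $R_I$ and their near-orthogonality in its proof come from
\cite{OpenAI}, as presented in \cite[Section 3]{Rad1}. The removal of the
primes dividing differences of the shifts is from \cite{Rad1}. There one
fixes a residue class modulo all small primes and finds one good
translate in it. We need $X^{1-o(1)}$ good translates, with a strong
bound on the $o(1)$ and with an explicit constant in \eqref{kbound}. For
this we leave the small primes free, control them by a damping factor,
and bound the weight pointwise.

\begin{Lem}\label{l3}
Let $X$ be a sufficiently large integer and let $2\leqslant W\leqslant X$
be an integer. Let $h_1,\ldots,h_k$ be distinct integers coprime to $W$,
with $|h_i|\leqslant X^2$ and
\begin{equation}\label{kbound}
k\leqslant0.47\,\frac{\varphi(W)}W\log X\log\log X.
\end{equation}
Then for at least $X\exp(-(\log X)^{0.999})$ integers
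$1\leqslant n\leqslant X$, each of $Wn+h_1,\ldots,Wn+h_k$ has a prime
factor not exceeding $\exp((\log X)^{0.998})$.
\end{Lem}

\begin{proof}
Write $f_i(n)=Wn+h_i$, $L=\log X$, $\ell=\log L$ and $\eta=1/500$. Put
$$
w=\exp(L^\eta),\qquad y=\exp(L^{5\eta}),\qquad z=\exp(L^{1-\eta}),
\qquad D=X^{0.49},
$$
and
$$
J=\lfloor L^{1-3\eta}\rfloor,\qquad
V=\prod_{p\leqslant w}\bigg(1-\frac1p\bigg).
$$
By Mertens' theorems, $V\asymp L^{-\eta}$ and
$\sum_{p\leqslant z}1/p\leqslant\ell$. Call $n$ \emph{good} if every
$f_i(n)$ has a prime factor $\leqslant z$. The symbol $\E$ denotes the
mean of a periodic function of $n$ over a full period.

\medskip
\noindent\emph{Step 1: the coefficients.}
The nonzero integer $\Delta=W\prod_{i<j}(h_i-h_j)$ has at most $L^4$
prime factors. Let $\cP$ be the set of primes in $(w,z]$ not dividing
$\Delta$. Modulo any $p\in\cP$, each $f_i$ has exactly one root, and
these $k$ roots are distinct. Let $\cD$ be the set of squarefree
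$d\in(y,z]$ all of whose prime factors lie in $\cP$.

Lemma \ref{l1}, with $\rho=q=1$ and $u=\lfloor L^\eta\rfloor$, shows
uniformly for $y\leqslant t\leqslant z$ that $(1+o(1))Vt$ positive
integers up to $t$ have no prime factor $\leqslant w$. Only
$O(L^4t/w)=o(Vt)$ of them fail to be squarefree or coprime to $\Delta$.
So partial summation gives
\begin{equation}\label{B}
B:=\sum_{d\in\cD}\frac1{d\log d}
=(1+o(1))V\log\frac{\log z}{\log y}=(0.988+o(1))V\ell.
\end{equation}
Define $\lambda_1=1$, and $\lambda_d=-1/(Bd\log d)$ for $d\in\cD$. Since
$B\log y\geqslant1$, we have
\begin{equation}\label{lam}
|\lambda_d|\leqslant\frac1d,\qquad\sum_{d\in\cD}\lambda_d=-1,\qquad
\sum_{d\in\cD}\lambda_d^2\,d\log d=\frac1B.
\end{equation}

For $I\subseteq\{1,\ldots,k\}$, let $\cD_I$ consist of the tuples
$\bd=(d_1,\ldots,d_k)$ of pairwise coprime elements of $\cD\cup\{1\}$
such that $d_i=1$ for $i\notin I$ and
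$$
|\bd|:=d_1\cdots d_k\leqslant D.
$$
Such a tuple has at most $L^{1-5\eta}$ coordinates different from $1$,
and $|\bd|$ has at most $L^{1-\eta}$ prime factors. For $p\in\cP$, let
$\psi_{i,p}(n)=1-p$ if $p\mid f_i(n)$, and $\psi_{i,p}(n)=1$ otherwise.
Set
$$
\lambda_\bd=\prod_{i=1}^k\lambda_{d_i},\qquad
\psi_\bd=\prod_{i=1}^k\prod_{p\mid d_i}\psi_{i,p},\qquad
R_I=\sum_{\bd\in\cD_I}\lambda_\bd\psi_\bd.
$$
For a given $i\in I$, let $R_{I,i}$ be the function obtained from $R_I$
on replacing $\psi_{i,p}$ by $1$ for all $p\in\cP$. Thus
$$
R_{I,i}=\sum_{\bd\in\cD_{I\setminus\{i\}}}\sigma_\bd\lambda_\bd\psi_\bd,
\qquad\text{where}\quad
\sigma_\bd=\sum_{\substack{g\in\cD\cup\{1\},\ g\leqslant D/|\bd|\\
(g,|\bd|)=1}}\lambda_g.
$$
By \eqref{lam}, $0\leqslant\sigma_\bd\leqslant1$. If
$|\bd|\leqslant D/z$, the size condition on $g$ is automatic, and so
\begin{equation}\label{sig}
\sigma_\bd=\sum_{\substack{g\in\cD\\(g,|\bd|)>1}}|\lambda_g|
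\leqslant\sum_{p\mid d_1\cdots d_k}\frac{1+\log z}p\leqslant\frac{L^2}w.
\end{equation}

\medskip
\noindent\emph{Step 2: mean squares for a fixed set $I$.}
For any real numbers $c_\bd$, we claim that
\begin{equation}\label{gram}
\frac12\sum_{\bd\in\cD_I}c_\bd^2|\bd|\leqslant
\E\bigg(\sum_{\bd\in\cD_I}c_\bd\psi_\bd\bigg)^2\leqslant
\sum_{\bd\in\cD_I}c_\bd^2|\bd|.
\end{equation}
Indeed, $\E\psi_{i,p}=0$, $\E\psi_{i,p}^2=p-1$, and
$\E(\psi_{i,p}\psi_{j,p})=-1$ for $i\neq j$. So the $k\times k$ matrix
$\Gamma_p=(\E(\psi_{i,p}\psi_{j,p}))_{i,j}$ has all its eigenvalues in
$[p-k,p]$. By the Chinese remainder theorem, $\psi_\bd$ and $\psi_{\bd'}$
are orthogonal when $|\bd|\neq|\bd'|$. The Gram matrix of the $\psi_\bd$
with $|\bd|=g$ is a principal submatrix of $\bigotimes_{p\mid g}\Gamma_p$.
Its eigenvalues are therefore at most $g$ and at least
$g(1-kL/w)\geqslant g/2$. This proves \eqref{gram}.

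For $\xi\geqslant0$ put
$$
Z_I(\xi)=\sum_{\bd\in\cD_I}\lambda_\bd^2|\bd|^{1+\xi}.
$$
Replacing one coordinate of a tuple in $\cD_I$ by $1$ gives another tuple
in $\cD_I$. Writing $\log|\bd|=\sum_{i\in I}\log d_i$ and using
\eqref{lam}, we obtain
$$
Z_I'(\xi)\leqslant|I|\,Z_I(\xi)\sum_{d\in\cD}\lambda_d^2d^{1+\xi}\log d
\leqslant\frac{|I|z^\xi}BZ_I(\xi).
$$
Hence $Z_I(\xi)\leqslant Z_I(0)\exp(\xi|I|z^\xi/B)$.

Let
$$
T_1=0.475\,VL\ell,\qquad T_2=0.48\,VL\ell.
$$
Assume first that $|I|\leqslant T_2$, and take $\xi=1/(1000\log z)$. Then
$|I|z^\xi/B\leqslant0.487L$ by \eqref{B}. As $\log D=0.49L$, it follows
that
$$
\sum_{\substack{\bd\in\cD_I\\|\bd|>D/z}}\lambda_\bd^2|\bd|
\leqslant\Big(\frac zD\Big)^\xi Z_I(\xi)
\leqslant2e^{-0.003\xi L}Z_I(0),
$$
where $\xi L=L^\eta/1000$. Together with \eqref{sig} and \eqref{gram},
this gives
$$
\E R_{I,i}^2\leqslant\bigg(\frac{L^4}{w^2}+2e^{-0.003\xi L}\bigg)Z_I(0)
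\leqslant\frac{Z_I(0)}{L^2}.
$$
Since $\E R_I^2\geqslant Z_I(0)/2$, $Z_I(0)\geqslant1$ and
$k\leqslant L^2/4$, we conclude that
\begin{equation}\label{small}
\E\bigg(R_I^2-\sum_{i\in I}R_{I,i}^2\bigg)\geqslant\frac14
\qquad\text{if }|I|\leqslant T_2.
\end{equation}
For arbitrary $I$, \eqref{lam} and \eqref{gram} give
$$
\E R_{I,i}^2\leqslant Z_I(0)\leqslant\sum_{\bd\in\cD_I}|\lambda_\bd|
\leqslant\sum_{j\leqslant L^{1-5\eta}}\binom kj
\leqslant(k+1)^{L^{1-5\eta}},
$$
so in every case
\begin{equation}\label{large}
\E\bigg(R_I^2-\sum_{i\in I}R_{I,i}^2\bigg)\geqslant
-\exp(3\ell L^{1-5\eta}).
\end{equation}

\medskip
\noindent\emph{Step 3: the small primes.}
Let $\chi_i(n)=1$ if $f_i(n)$ has no prime factor $\leqslant w$, and
$\chi_i(n)=0$ otherwise. Let $I(n)=\{i:\chi_i(n)=1\}$. Using the damping
factor
$$
U(T)=\bigg(1-\frac T{L\ell}\bigg)^J\qquad(0\leqslant T\leqslant L\ell),
$$
define
$$
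F(n)=U(|I(n)|)\,R_{I(n)}(n),\qquad
F_i(n)=\begin{cases}U(|I(n)|)\,R_{I(n),i}(n)&\text{if }i\in I(n),\\
0&\text{otherwise.}\end{cases}
$$
If $f_i(n)$ has no prime factor $\leqslant z$, then $F(n)=F_i(n)$.
Consequently
\begin{equation}\label{detect}
\sum_{\substack{1\leqslant n\leqslant X\\ n\text{ good}}}F(n)^2\geqslant
\sum_{n=1}^X\bigg(F(n)^2-\sum_{i=1}^kF_i(n)^2\bigg).
\end{equation}

By \eqref{kbound},
$$
\E|I(n)|=k\prod_{p\leqslant w,\ p\nmid W}\bigg(1-\frac1p\bigg)
\leqslant\frac{kVW}{\varphi(W)}\leqslant0.47\,VL\ell.
$$
By Markov's inequality, the $n$ with $|I(n)|\leqslant T_1$ have density
at least $1/100$. The function $U$ is decreasing, and
$$
U(T_1)\geqslant2^{-J},\qquad U(T_2)^2\leqslant e^{-JV/100}U(T_1)^2.
$$
The set $I(n)$ depends only on $n$ modulo the primes up to $w$. For fixed
$I$, the functions $R_I$ and $R_{I,i}$ depend only on $n$ modulo the
primes in $\cP$. So we may condition on $I(n)$ and apply \eqref{small}
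and \eqref{large}. Since $JV\asymp L^{1-4\eta}$, this yields
\begin{equation}\label{model}
\E\bigg(F^2-\sum_{i=1}^kF_i^2\bigg)\geqslant
U(T_1)^2\bigg(\frac1{400}-e^{3\ell L^{1-5\eta}-JV/100}\bigg)
\geqslant\frac{4^{-J}}{500}.
\end{equation}

\medskip
\noindent\emph{Step 4: from a full period to $[1,X]$.}
With $\bd$ running over $\cD_{\{1,\ldots,k\}}$, we have
$$
F(n)=\bigg(1-\frac{\chi_1(n)+\cdots+\chi_k(n)}{L\ell}\bigg)^J
\sum_\bd\lambda_\bd\prod_{j:\,d_j>1}
\bigg(\chi_j(n)\sum_{g_j\mid(d_j,f_j(n))}\mu(g_j)g_j\bigg).
$$
The first factor is a polynomial of degree at most $J$ in the $\chi_j$,
and the absolute values of its coefficients sum to at most $2^J$. The
formula for $F_i$ is obtained by multiplying by $\chi_i(n)$ and keeping
only the terms with $g_i=1$.

Let $G$ be one of $F^2,F_1^2,\ldots,F_k^2$, and expand it completely,
with $g_j=1$ when $d_j=1$. A term carries the conditions
$[g_j,g_j']\mid f_j(n)$ for all $j$, where $g_j\mid d_j$ and
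$g_j'\mid d_j'$. No prime of $\cP$ divides two of the $f_j(n)$. So either
these conditions are inconsistent, and we discard the term, or they
define one residue class modulo $q=\prod_j[g_j,g_j']\leqslant D^2$. Thus
$G(n)$ is a sum of terms
$$
c\cdot\mathbf 1_{n\equiv r\pmod q}\prod_{j\in A}\chi_j(n),
\qquad|A|\leqslant2J+2L^{1-5\eta}+1\leqslant3J,
$$
in which $q$ has no prime factor $\leqslant w$. Note that
$g_jg_j'/[g_j,g_j']\leqslant(d_j,d_j')$ and that
$$
\sum_{d,d'\leqslant z}\frac{\tau(d)\tau(d')(d,d')}{dd'}\leqslant
\sum_{g\leqslant z}\frac{\tau(g)^2}g
\bigg(\sum_{d\leqslant z}\frac{\tau(d)}d\bigg)^2
\leqslant(1+\log z)^8\leqslant L^8.
$$
At most $2L^{1-5\eta}$ indices $j$ have $d_jd_j'>1$. Summing over all the
terms of $G$, we therefore get
\begin{align*}
\sum\frac{|c|}q&\leqslant4^J\sum_{\bd,\bd'}\prod_{j=1}^k
\frac{\tau(d_j)\tau(d_j')(d_j,d_j')}{d_jd_j'}\\
&\leqslant4^J(1+kL^8)^{2L^{1-5\eta}}\leqslant5^J,
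\end{align*}
and hence also $\sum|c|\leqslant5^JD^2$.

Because $(h_j,W)=1$, the product $\prod_{j\in A}\chi_j(n)$ excludes at
most $3J$ classes modulo each prime $p\leqslant w$. Apply Lemma \ref{l1}
to each term, with $\rho=3J$ and $u=\lfloor L^{1-2\eta}\rfloor$. We have
$(3J\ell)^u/u!\leqslant e^{-u}$ and $w^{2u}\leqslant z^2$, so
$$
\frac1X\sum_{n=1}^XG(n)-\E G\ll5^J\bigg(e^{-u}+\frac{D^2z^2}X\bigg)
\ll e^{-u/2}.
$$
Since $(k+1)e^{-u/2}=o(4^{-J})$, it follows from \eqref{detect} and
\eqref{model} that
\begin{equation}\label{mass}
\sum_{\substack{1\leqslant n\leqslant X\\ n\text{ good}}}F(n)^2
\geqslant\frac{4^{-J}X}{1000}.
\end{equation}

\medskip
\noindent\emph{Step 5: a pointwise bound.}
Let $1\leqslant n\leqslant X$. Since $W\geqslant2$ and $(h_i,W)=1$, we
have $0<|f_i(n)|\leqslant2X^2$. So $f_i(n)$ has at most $3L$ prime
factors, and
$$
1+\sum_{i=1}^k\sum_{p\in\cP}\frac{|\psi_{i,p}(n)|}p
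\leqslant1+k(3L+\ell)\leqslant L^3.
$$
A tuple $\bd$ is determined by the set of pairs $(i,p)$ with $p\mid d_i$,
and there are at most $L^{1-\eta}$ such pairs. By \eqref{lam},
$|\lambda_\bd\psi_\bd(n)|$ is at most the product of $|\psi_{i,p}(n)|/p$
over them. Hence $|F(n)|\leqslant\exp(3\ell L^{1-\eta})$. By
\eqref{mass}, the number of good $n$ in $[1,X]$ is at least
$$
\frac{4^{-J}X}{1000}\exp(-6\ell L^{0.998})\geqslant X\exp(-L^{0.999}),
$$
as required.
\end{proof}

We turn to the theorem. Let $x$ be large, and put
$$
H=\bigg\lfloor\frac{\log x}{\log2}\bigg\rfloor,\qquad\Lambda=\log\log x.
$$
Choose the integer $m$ so that
\begin{equation}\label{m}
\frac{1.99H}\Lambda\leqslant2^m<\frac{3.98H}\Lambda,
\end{equation}
and let $K=H/2^m$. Then $\Lambda/3.98<K\leqslant\Lambda/1.99$.

The pairs $0\leqslant a\leqslant b\leqslant H$ with $a\equiv b\pmod{2^m}$
fall into \emph{rows} $b-a=2^mt$, where $0\leqslant t\leqslant K$. Row
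$t$ contains $H(1-t/K)+1$ pairs. Call it \emph{long} if
$t\leqslant2K/3$. There are $K_1=\lfloor2K/3\rfloor+1$ long rows. They
contain $\frac49HK+O(H)$ pairs in all, and the other rows contain
$\frac1{18}HK+O(H)$ pairs.

Let $\cM$ be the set of integers $d\in(\Lambda,H^{0.49}]$ that are not
powers of $2$, so that
$$
\sum_{d\in\cM}\frac1d=(0.49+o(1))\Lambda.
$$
We treat the $d\in\cM$ one after another. At the step $d$, divide the
pairs still present in the long rows into $K_1d$ classes, according to
$t$ and to $a$ modulo $d$. Delete a largest class, say the one with
$t=t_d$ and $a\equiv a_d\pmod d$. At the end, the proportion of pairs in
the long rows that have not been deleted is at most
$$
\prod_{d\in\cM}\bigg(1-\frac1{K_1d}\bigg)\leqslant
\exp\bigg(-\frac32\cdot1.99\cdot0.49+o(1)\bigg)<0.232.
$$
Since $K\to\infty$, the number of pairs remaining in all the rows is at
most
\begin{equation}\label{left}
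\bigg(\frac49\cdot0.232+\frac1{18}+o(1)\bigg)HK\leqslant0.159HK
\leqslant0.116\,\Lambda\log x.
\end{equation}

Write $\gamma_s$ for the least prime factor of $2^{2^s}+1$, and put
$$
W_1=\prod_{d\in\cM}q_d,\qquad W_2=\prod_{s=0}^{m-1}\gamma_s,\qquad
W=2W_1W_2.
$$
The order of $2$ is $2^{s+1}$ modulo $\gamma_s$, and by Lemma \ref{l2} it
is $d$ modulo $q_d$. So all these odd primes are distinct. From $q_d<2^d$
and $\prod_{s<m}(2^{2^s}+1)=2^{2^m}-1$ we get
\begin{equation}\label{W}
\log W_1\leqslant H^{0.98},\qquad
\log W_2\leqslant2^m\log2\leqslant\frac{3.98\log x}\Lambda.
\end{equation}
In particular $W=x^{o(1)}$.

The first five Fermat numbers are prime, whence
$$
\prod_{s=0}^4\frac{\gamma_s}{\gamma_s-1}=\frac{2^{32}-1}{2^{31}}<2.
$$
Also $\gamma_5=641$, and $\gamma_s\equiv1\pmod{2^{s+2}}$ for
$s\geqslant2$ by the classical theorem of Lucas. Lemma \ref{l2} gives
$W_1/\varphi(W_1)=1+o(1)$, since the least element of $\cM$ tends to
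infinity. Therefore
\begin{equation}\label{phi}
\frac W{\varphi(W)}\leqslant(4+o(1))
\exp\bigg(\frac1{640}+\sum_{s\geqslant6}\frac1{2^{s+2}}\bigg)<4.04.
\end{equation}

By the Chinese remainder theorem there is an odd integer $0<\beta<W$ with
$$
\beta\equiv0\pmod{W_2},\qquad
\beta\equiv2^{a_d}(1+2^{2^mt_d})\pmod{q_d}\quad\text{for all }d\in\cM.
$$
Let $0\leqslant a\leqslant b\leqslant H$. If $a\not\equiv b\pmod{2^m}$,
then $b-a$ is an odd multiple of $2^s$ for some $s<m$, and so
$\gamma_s\mid\beta-2^a-2^b$. If the pair $(a,b)$ was deleted at the step
$d$, then $q_d\mid\beta-2^a-2^b$.

Now let $h_1,\ldots,h_k$ be the distinct integers of the form
$\beta-2^a-2^b$, with $0\leqslant a\leqslant b\leqslant H$, that are
coprime to $W$. Each of them comes from a pair counted in \eqref{left}.
Put $X=\lfloor x/W\rfloor-1$. Then $X=x^{1-o(1)}$, so $W\leqslant X$ and
$|h_i|\leqslant2x\leqslant X^2$. By \eqref{left} and \eqref{phi},
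$$
\frac{kW}{\varphi(W)}\leqslant0.469\,\Lambda\log x
\leqslant0.47\log X\log\log X.
$$
Thus Lemma \ref{l3} applies. It gives at least
$X\exp(-(\log x)^{0.999})$ integers $n=Wn'+\beta$, with
$1\leqslant n'\leqslant X$, such that for all
$0\leqslant a\leqslant b\leqslant H$ the number $n-2^a-2^b$ is divisible
by a prime not exceeding
$$
Y=\max\big\{W,\ \exp((\log x)^{0.998})\big\}=x^{o(1)}.
$$
All these $n$ are odd and lie in $[1,x]$.

If one of them equals $p^\alpha+2^a+2^b$, then $\alpha,a,b\leqslant H$
and $p\leqslant Y$. This accounts for at most $Y(H+1)^3=x^{o(1)}$ values
of $n$. Using the first estimate in \eqref{W}, we arrive at
\begin{equation}\label{final}
|\cN_*\cap[1,x]|\geqslant\frac x{W_2}\exp\big(-2(\log x)^{0.999}\big).
\end{equation}
The second estimate in \eqref{W} now gives Theorem \ref{t1}. \qed

\begin{Rem}
(i) There are arbitrarily large $x$ for which the integer $m$ in
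\eqref{m} satisfies $2^m\leqslant1.995H/\Lambda$. For these $x$,
\eqref{final} gives Theorem \ref{t1} with $2$ in place of $4$. Neither
constant has been optimized.

(ii) The extension noted at the end of \cite{Pan} improves in the same
way. Fix an integer $\cK\geqslant1$, multiply both bounds in \eqref{m} by
$\cK$, and index the rows by $(c,t)$ with $1\leqslant c\leqslant\cK$. If
the class deleted at the step $d$ lies in row $(c_d,t_d)$, require
$\beta\equiv c_d2^{a_d}(1+2^{2^mt_d})\pmod{q_d}$. Since
$\cK K\leqslant\Lambda/1.99$, the final bound in \eqref{left} is
unchanged. So for large $x$, at least $x\exp(-4\cK\log x/\log\log x)$ odd
integers in $[1,x]$ are not of the form $p^\alpha+c(2^a+2^b)$ with
$1\leqslant c\leqslant\cK$.

(iii) By \eqref{final}, the main loss in Theorem \ref{t1} is the factor
$W_2$, which divides every integer that we construct. If all large Fermat
numbers were prime, we would have $W_2\asymp2^{2^m}$. To replace $4$ by
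$o(1)$ along these lines, one would thus need either new information on
the prime factors of Fermat numbers, or a way of treating a number of
rows that grows faster than $\log\log x$. We have obtained neither.
\end{Rem}

\end{document}
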